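\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{tech}{Theorem}
\renewcommand{\thetech}{\Alph{tech}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{NP}{Naimark's problem}
\newtheorem{question}[lemma]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cstar}{$\mathrm{C}^\ast$}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\renewcommand{\phi}{\varphi}

\title[Naimark's problem with prescribed traces]{A short construction of counterexamples to Naimark's problem with prescribed traces}
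\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vaccaro proved, using Jensen's diamond principle, that the trace space of a counterexample to Naimark's problem can be any metrizable Choquet simplex, and that it can be nonseparable. We give a short proof of the strong form of his theorem, which also controls nuclearity, the automorphisms and the number of irreducible representations. We replace crossed products by embeddings of AF algebras with a prescribed effect on $K_0$, so no estimate involving traces is needed, and neither is the Kishimoto--Ozawa--Sakai theorem. The same argument realizes every Choquet simplex of weight at most $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Any two irreducible representations of the algebra $K(H)$ of compact operators are unitarily equivalent. In 1951 Naimark asked about the converse \cite{Nai}.

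\begin{NP}
If all irreducible representations of a \cstar-algebra are unitarily equivalent, must it be of the form $K(H)$?
\end{NP}

For separable algebras the answer is yes \cite{Ros}. The first counterexample is due to Akemann and Weaver \cite{AW}, who assumed Jensen's principle $\diamondsuit$. Under the same axiom, Farah and Hirshberg \cite{FH} prescribed the number of irreducible representations and excluded outer automorphisms and antiautomorphisms. The axiom was weakened in \cite{CF}. Counterexamples in \textsf{ZFC} were recently given by Tanaka \cite{Tan}, with a unique trace, and in \cite{OAI}, with a faithful trace.

The unitary group of a unital counterexample is transitive on the pure states and fixes every trace, so one might expect traces to be scarce. Vaccaro \cite{Vac,Vac2} showed that they need not be.

\begin{main}[Vaccaro]\label{t:1}
Under $\diamondsuit$, each metrizable Choquet simplex is affinely homeomorphic to the trace space of some counterexample to Naimark's problem, and some counterexample has a nonseparable trace space.
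\end{main}

He obtained this from a stronger statement, \cite[Theorem 2]{Vac}, which adds properties (1)--(4) below. Our aim is a simple proof of that statement. The proof does not distinguish between the metrizable and the nonseparable case, and gives the following.

\begin{main}\label{t:2}
Assume $\diamondsuit$. Let $X$ be a nonempty Choquet simplex of weight at most $\aleph_1$ and let $1\le n\le\aleph_0$. Some \cstar-algebra $A$ has all of the following properties.
\begin{enumerate}
\item It is unital, simple and nuclear, and its density character is $\aleph_1$.
\item It is not isomorphic to $A^{\mathrm{op}}$.
\item Its pure states fall into exactly $n$ unitary equivalence classes.
\item It has no outer automorphism.
\item Its trace space $T(A)$ is affinely homeomorphic to $X$.
\end{enumerate}
In particular $T(A)$ can be any metrizable Choquet simplex, and it can be nonseparable.
\end{main}

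Theorem \ref{t:1} follows by taking $n=1$, since $K(H)$ is unital only when it is finite-dimensional.

In \cite{AW}, \cite{FH} and \cite{Vac} the algebra is the union of an $\aleph_1$-chain of separable algebras. Successor steps are crossed products by automorphisms which move given pure states as required, and which come from the Kishimoto--Ozawa--Sakai theorem \cite{KOS}. A crossed product can acquire new traces. To control them, Vaccaro reworks the proof of \cite{KOS} with tracial estimates, using tracial ultrapowers and the complemented partitions of unity of \cite{CETWW}.

We use no automorphism at the successor step. We first choose the next algebra, a simple AF algebra with the desired $K_0$-group, and any embedding into it with the desired effect on $K_0$. We then conjugate the embedding by a sequence of unitaries, so that in the limit the given pure states extend as required (Theorem \ref{t:A}). This does not change the map on $K_0$, and so the traces take care of themselves. The only tools are Kadison's transitivity theorem and the classical theory of AF algebras.

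Several ideas are borrowed. The transfinite scheme is that of \cite{AW}. The way of keeping $n$ classes apart and of destroying outer automorphisms and antiautomorphisms is that of \cite{FH}. The closest precedent for Theorem \ref{t:A} is also in \cite{FH}, where the CAR algebra is embedded into itself by means of crossed products by $\mathbb{Z}/2\mathbb{Z}$, after the states have been moved by the theorem of \cite{KOS}. Moving pure states by unitaries which commute with larger and larger finite-dimensional subalgebras goes back to \cite{Pow,Bra}; see also \cite{FKK}. Describing a pure state by decreasing projections is a form of excision \cite{AAP}, also used in \cite{Tan,OAI}. Realizing a simplex through a dimension group is the method of \cite{Bla,EHS}.

Section \ref{s:prelim} lists the standard results that we quote. In Section \ref{s:chain} we deduce Theorem \ref{t:2} from two statements about separable algebras, Theorem \ref{t:A} and Proposition \ref{p:move}. Section \ref{s:proj} contains two lemmas on projections and the proof of the proposition, and Section \ref{s:embed} contains the proof of Theorem \ref{t:A}. Both of these sections are in \textsf{ZFC}. Some comments are collected in Section \ref{s:final}.

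\section{Preliminaries}\label{s:prelim}

\subsection{\cstar-algebras}
Let $A$ be a unital \cstar-algebra. We write $P(A)$ and $T(A)$ for its pure states and its tracial states, with the weak* topology. Pure states are \emph{equivalent}, $\phi\sim\psi$, if $\psi=\phi\circ\Ad u$ for a unitary $u\in A$. An \emph{antiautomorphism} is an isomorphism of $A$ onto $A^{\mathrm{op}}$. Like an automorphism, it is isometric and induces a homeomorphism of $P(A)$. We use the following facts.

\begin{enumerate}[(C1)]
\item (Kadison transitivity; \cite{GK}, \cite[2.8.3]{Dix}.) Let $(\pi_i,H_i)$, $i\le m$, be pairwise inequivalent irreducible representations, $V_i\subseteq H_i$ finite-dimensional subspaces and $t_i\in B(H_i)$ self-adjoint. There is a self-adjoint $a\in A$ such that $\pi_i(a)$ agrees with $t_i$ on $V_i$ for all $i$. The same holds with ``unitary'' in place of ``self-adjoint''.
\item Two pure states are equivalent if and only if their GNS representations are. This is the case whenever their norm distance is less than $2$ \cite{GK}.
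\item If $A$ is simple, every automorphism $\gamma$ with $\norm{\gamma-\id}<2$ is inner. Indeed, $\gamma$ is the exponential of a derivation \cite{KR}, and derivations of $A$ are inner \cite{Sak}.
\item If $A$ is separable, $P(A)$ is a Polish space \cite[4.3.2]{Ped}.
\end{enumerate}

An \emph{extension} of a state $\phi$ to a larger algebra always means an extension to a state. Extensions exist, and if a pure state has only one, then that one is pure. If $u$ is a unitary of the smaller algebra, the extensions of $\phi\circ\Ad u$ are the states $\omega\circ\Ad u$ with $\omega$ an extension of $\phi$.

\subsection{Set theory}
We refer to \cite{Kun} for clubs, stationary sets and Fodor's lemma. The principle $\diamondsuit$ implies $2^{\aleph_0}=\aleph_1$. We use it in the following standard form, obtained from the usual one by identifying a function with its graph.
\begin{quote}
If $Z$ is a set of cardinality $\aleph_1$, there are functions $g_\beta\colon\beta\to Z$, for $\beta<\aleph_1$, such that for every $g\colon\aleph_1\to Z$ the set $\{\beta: g\rs\beta=g_\beta\}$ is stationary.
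\end{quote}
A chain of groups, or of \cstar-algebras, is \emph{continuous} if each term with limit index is the inductive limit of the earlier terms.

\subsection{AF algebras and dimension groups}
AF algebras are separable by definition. A \emph{dimension group} is a directed, unperforated ordered abelian group with Riesz interpolation. It is \emph{simple} if every nonzero positive element is an order unit. The following facts are classical; see \cite[Chapters III and IV]{Dav} and \cite[Section 7]{BlaK}.

\begin{enumerate}[({A}1)]
\item The class of AF algebras is closed under countable inductive limits \cite{Bra}, hereditary subalgebras \cite{Ell2} and extensions \cite{Bro}.
\item If $A$ is AF, $F\subseteq A$ is a finite-dimensional subalgebra, $S\subseteq A$ is finite and $\varepsilon>0$, then some finite-dimensional subalgebra $D\supseteq F$ satisfies $\dist(a,D)<\varepsilon$ for all $a\in S$.
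\item Let $A$ be unital and AF. Then $K_0(A)$ is a dimension group, which is simple if and only if $A$ is. For projections, $[p]=[q]$ if and only if $p$ and $q$ are Murray--von Neumann equivalent, and $[p]\le[q]$ if and only if $p$ is equivalent to a subprojection of $q$. The natural map from $T(A)$ to the state space of $(K_0(A),[1])$ is an affine homeomorphism.
\item Every countable dimension group with an order unit is $(K_0(A),[1])$ for some unital AF algebra $A$ \cite{EHS}. If $A$ and $B$ are unital and AF, every positive homomorphism $K_0(A)\to K_0(B)$ preserving $[1]$ is induced by a unital $*$-homomorphism \cite{Ell}.
\end{enumerate}

Let $\cS$ be the class of simple, unital, infinite-dimensional AF algebras. The image of $A\in\cS$ under an irreducible representation contains no nonzero compact operator, so every nonzero projection $p\in A$ has infinite rank there. In particular $pAp\in\cS$.

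\section{Building an algebra with a given trace space}\label{s:chain}

The successor step of the construction is provided by the following theorem.

\begin{tech}\label{t:A}
Let $A,B\in\cS$ and let $\kappa\colon K_0(A)\to K_0(B)$ be a positive homomorphism preserving $[1]$. Let $\cY$ be a countable set of pairwise inequivalent pure states of $A$, and let $\chi$ be a pure state equivalent to none of them. To each $\phi\in\cY$ assign an irreducible representation $\sigma_\phi$ of $B$, repetitions being allowed. Then there is a unital embedding $\iota\colon A\to B$ with $K_0(\iota)=\kappa$ such that, identifying $A$ with $\iota(A)$,
\begin{enumerate}
\item each $\phi\in\cY$ has exactly one extension to $B$, and it is a vector state of $\sigma_\phi$;
\item $\chi$ has more than one extension to $B$.
\end{enumerate}
\end{tech}

We also need a supply of pure states. The next statement is a special case of \cite[Lemma 2.4]{FH} and its proof, which build on \cite{Kis,Hay}. For algebras in $\cS$ there is a short direct argument, given in Section \ref{s:proj}.

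\begin{proposition}\label{p:move}
Let $A\in\cS$ and let $\cY\subseteq P(A)$ be countable.
\begin{enumerate}
\item Some pure state of $A$ is equivalent to no member of $\cY$.
\item If $\alpha$ is an antiautomorphism or an outer automorphism of $A$, there is $\psi\in P(A)$ such that $\psi\circ\alpha$ is equivalent to no member of $\cY\cup\{\psi\}$.
\end{enumerate}
\end{proposition}

We take both results for granted until the end of this section. Let $G$ be the group $\Aff(X)$ of continuous affine real functions on $X$, with order unit $1$ and with the \emph{strict order}: the positive elements are $0$ and the functions which are everywhere strictly positive.

\begin{lemma}\label{l:groups}
Assume $2^{\aleph_0}=\aleph_1$ and let $X$ be as in Theorem \ref{t:2}. The state space of $(G,1)$ is $X$, and $G$ is the union of a continuous increasing chain $(G_\beta)_{\beta<\aleph_1}$ of countable simple dimension groups containing the rational constants.
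\end{lemma}

\begin{proof}
If $f\ge0$ pointwise, then $f+1/k$ is positive in $G$ for every $k$. Hence the strict order and the pointwise order have the same states, and these are the evaluations at points of $X$ \cite[Chapter 7]{Goo}.

As $X$ is a Choquet simplex, the pointwise order has interpolation \cite[Theorem 11.4]{Goo}. So does the strict order. Indeed, let $f_1,f_2\le h_1,h_2$ in $G$. If some $f_i$ equals some $h_j$, it is an interpolant. Otherwise we interpolate pointwise between the $f_i+\varepsilon$ and the $h_j-\varepsilon$, for a small $\varepsilon>0$.

Since $C(X)$ has density at most $\aleph_1$, we have $|G|\le\aleph_1^{\aleph_0}=\aleph_1$. Fix an interpolant for each quadruple as above, and exhaust $G$ by a continuous chain of countable subgroups which contain $\mathbb{Q}$ and are closed under these choices. Each of them is unperforated, and each of its nonzero positive elements is an order unit.
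\end{proof}

By (A3) and (A4), each $(G_\beta,1)$ is the $K_0$-group of a simple unital AF algebra. This algebra belongs to $\cS$, because $G_\beta$ is not cyclic.

\begin{proof}[Proof of Theorem \ref{t:2}]
We build a continuous increasing chain $(A_\beta)_{\beta<\aleph_1}$ in $\cS$, with unital inclusions, and pure states $\phi^\beta_j$ of $A_\beta$, for $j<n$, such that:
\begin{enumerate}[(i)]
\item $K_0(A_\beta)$ is identified with $(G_\beta,1)$, and for $\gamma<\beta$ the inclusion $A_\gamma\subseteq A_\beta$ induces the inclusion $G_\gamma\subseteq G_\beta$;
\item the states $\phi^\beta_j$, $j<n$, are pairwise inequivalent;
\item for $\gamma<\beta$, the only extension of $\phi^\gamma_j$ to $A_\beta$ is $\phi^\beta_j$.
\end{enumerate}

\emph{Predictions.} Fix pairwise disjoint sets $\Omega_\beta$, $\beta<\aleph_1$, of cardinality $\aleph_1$, whose union $\Omega$ is disjoint from $\C$. As $|A_\beta|=\aleph_1$, we may name the new elements at each stage so that $A_\beta\subseteq\bigcup_{\gamma\le\beta}\Omega_\gamma$. When $A_\beta$ is defined we fix a dense sequence $(a_{\beta,l})_{l\in\N}$ in it. Let $(g_\beta)$ be given by $\diamondsuit$ for $Z=(\Omega\cup\C)^\N$. For a limit ordinal $\beta$, a continuous map $f$ from $A_\beta$ to $\C$ or to $A_\beta$ is \emph{predicted at $\beta$} if
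\[
g_\beta(\gamma)=(f(a_{\gamma,l}))_{l\in\N}\qquad\text{for all }\gamma<\beta.
\]
By density, at most one map is predicted at $\beta$.

\emph{Initial and limit stages.} Take $A_0\in\cS$ with $K_0(A_0)=G_0$, and choose the $\phi^0_j$ by Proposition \ref{p:move}(1). At a limit $\beta$, let $A_\beta$ be the inductive limit and let $\phi^\beta_j$ be the common extension of the $\phi^\gamma_j$. Then $A_\beta\in\cS$, (i) holds by continuity of $K_0$, and (iii) is clear, so $\phi_j^\beta$ is pure. If $\phi^\beta_i=\phi^\beta_j\circ\Ad u$, pick $\gamma<\beta$ and a unitary $v\in A_\gamma$ with $\norm{u-v}<1$. Then $\norm{\phi^\gamma_i-\phi^\gamma_j\circ\Ad v}<2$, so $i=j$ by (C2). This gives (ii).

\emph{Successor stages.} Given $A_\beta$, use Proposition \ref{p:move} to choose pure states $\psi_\beta$ and $\chi_\beta$ of $A_\beta$, with $\chi_\beta$ equivalent neither to $\psi_\beta$ nor to any $\phi_j^\beta$, subject to two rules.
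\begin{enumerate}[(R1)]
\item If a pure state is predicted at $\beta$, then $\psi_\beta$ is that state.
\item If an antiautomorphism or an outer automorphism $\alpha$ of $A_\beta$ is predicted at $\beta$, then $\chi_\beta=\psi_\beta\circ\alpha$.
\end{enumerate}
Take $B\in\cS$ with $K_0(B)=G_{\beta+1}$, and pairwise inequivalent irreducible representations $\sigma_j$, $j<n$, of $B$. Let $\cY$ consist of the $\phi^\beta_j$, and assign $\sigma_j$ to $\phi^\beta_j$. If $\psi_\beta$ is equivalent to none of them, add it to $\cY$ and assign $\sigma_0$ to it. Apply Theorem \ref{t:A} to $\cY$, $\chi_\beta$ and the inclusion $G_\beta\subseteq G_{\beta+1}$. Put $A_{\beta+1}=B$ and let $\phi_j^{\beta+1}$ be the extension of $\phi_j^\beta$. Then (i)--(iii) hold. Whether or not it was added to $\cY$, the state $\psi_\beta$ has a unique extension to $A_{\beta+1}$, and this extension is equivalent to some $\phi_j^{\beta+1}$.

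Let $A=\bigcup_{\beta<\aleph_1}A_\beta$. This union is complete, since each sequence in it lies in some $A_\beta$. As at limit stages, the $\phi^\beta_j$ extend uniquely to pairwise inequivalent pure states $\phi_j$ of $A$. Therefore, for every $\beta$,
\begin{equation}\label{e:key}
\parbox{0.8\textwidth}{$\psi_\beta$ has exactly one extension to $A$, which is equivalent to some $\phi_j$, whereas $\chi_\beta$ has more than one.}
\end{equation}
Moreover, if $f$ is a continuous map from $A$ to $\C$, or one from $A$ to $A$ which preserves $A_\beta$ for club many $\beta$, then $f\rs A_\beta$ is predicted at stationarily many $\beta$. To see this, apply $\diamondsuit$ to $g(\gamma)=(f(a_{\gamma,l}))_l$.

\emph{Properties (1) and (5).} Simplicity and nuclearity pass to inductive limits. The chain is strictly increasing, as $\chi_\beta$ has several extensions to $A_{\beta+1}$, so the density character of $A$ is $\aleph_1$. The space $T(A)$ is the projective limit of the $T(A_\beta)$. By (A3) and (i) this is the projective limit of the state spaces of the $G_\beta$, that is, the state space of $G$, which is $X$.

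\emph{Property (3).} Let $\zeta\in P(A)$ have GNS triple $(\pi,H,\xi)$. We first recall why $\zeta\rs A_\beta$ is pure for club many $\beta$ \cite[Lemma 4]{AW}. For $a\in A$, (C1) gives a unitary $u_a\in A$ with $\pi(u_aa)\xi=\norm{\pi(a)\xi}\xi$. For club many limit ordinals $\beta$, the algebra $A_\beta$ contains $u_a$ for all $a=a_{\gamma,l}$ with $\gamma<\beta$. For such $\beta$, every unit vector in $\overline{\pi(A_\beta)\xi}$ is carried arbitrarily close to $\xi$ by unitaries of $A_\beta$, and hence is cyclic. So $A_\beta$ acts irreducibly on this space, and $\zeta\rs A_\beta$ is pure.

Thus for some $\beta$ the state $\zeta\rs A_\beta$ is pure and predicted. By (R1) it is $\psi_\beta$, and by \eqref{e:key} $\zeta$ is equivalent to some $\phi_j$.

\emph{Properties (2) and (4).} Let $\alpha$ be an automorphism or an antiautomorphism of $A$. We have $\alpha(A_\beta)=A_\beta$ for club many $\beta$, so there is a stationary set $S$ of such $\beta$ at which $\alpha\rs A_\beta$ is predicted. If (R2) applied at some $\beta\in S$, then $\omega\mapsto\omega\circ\alpha$ would be a bijection between the extensions of $\psi_\beta$ to $A$ and those of $\chi_\beta$, contrary to \eqref{e:key}. So $\alpha$ is not an antiautomorphism, and for each $\beta\in S$ there is a unitary $w_\beta\in A_\beta$ with $\alpha=\Ad w_\beta$ on $A_\beta$.

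For $\beta\in S$ choose $\gamma<\beta$ and $l$ with $\norm{w_\beta-a_{\gamma,l}}<1/4$. By Fodor's lemma the pair $(\gamma,l)$ is constant on an unbounded set $S'\subseteq S$. Fix $\beta\in S'$. Then $\norm{w_\delta-w_\beta}<1/2$ for all $\delta\in S'$, and the $A_\delta$ with $\delta\in S'$ cover $A$. Hence $\norm{\alpha-\Ad w_\beta}\le1$, and $\alpha$ is inner by (C3).

\emph{The last assertion.} Metrizable simplexes have countable weight. For a nonseparable example, let $X$ be the simplex of Radon probability measures on the one-point compactification of a discrete set $Y$ of cardinality $\aleph_1$. It has weight $\aleph_1$, and the sets $\{\mu:\mu(\{y\})>1/2\}$, for $y\in Y$, are nonempty, open and pairwise disjoint.
\end{proof}

\section{Projections and pure states}\label{s:proj}

From now on finite-dimensional subalgebras contain the unit. Let $p$ be a minimal projection of such a subalgebra $D$, and let $\phi$ be a state with $\phi(p)=1$. Then $pxp=\phi(x)p$ for all $x\in D$, and consequently
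\begin{equation}\label{e:min}
\parbox{0.8\textwidth}{every state with value $1$ at $p$ agrees with $\phi$ on $D$, and every projection $e\in D$ with $\phi(e)=1$ satisfies $p\le e$.}
\end{equation}
The first lemma, a variation on a theme of \cite{Bra}, produces such projections for several pure states at once.

\begin{lemma}\label{l:adapt}
Let $\phi_0,\dots,\phi_m$ be pairwise inequivalent pure states of $A\in\cS$. Let $F\subseteq A$ be a finite-dimensional subalgebra, $S\subseteq A$ a finite set, $\varepsilon>0$ and $N\in\N$. There are a finite-dimensional subalgebra $D\supseteq F$ with $\dist(a,D)<\varepsilon$ for all $a\in S$, and minimal projections $p_0,\dots,p_m$ in distinct matrix summands of $D$, such that $\phi_i(p_i)=1$ and $N[p_i]\le[1]$.
\end{lemma}

\begin{proof}
By (A2) we may assume that $\dist(a,F)<\varepsilon$ for $a\in S$. Let $(\pi_i,H_i,\xi_i)$ be the GNS triple of $\phi_i$. Choose a $\pi_i(F)$-invariant subspace $V_i\ni\xi_i$ of finite dimension at least $N$. The set
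\[
C=\{a\in A: V_i\text{ reduces }\pi_i(a)\text{ for all }i\}
\]
is a \cstar-algebra containing $F$. The restriction map $\rho\colon C\to\bigoplus_iB(V_i)$ is onto, by the self-adjoint case of (C1). Its kernel
\[
\{a\in A:\pi_i(a)V_i=\pi_i(a^*)V_i=0\text{ for all }i\}
\]
is hereditary in $A$. So $C$ is AF, by (A1).

Lift a linear basis of $\bigoplus_iB(V_i)$ to $C$. By (A2), some finite-dimensional $D$ with $F\subseteq D\subseteq C$ contains elements so close to these lifts that their images still form a basis. Then $\rho\rs D$ is onto, and so it identifies the $B(V_i)$ with distinct summands of $D$. Let $p_i$ be the projection onto $\C\xi_i$ in the summand $B(V_i)$. Then $\phi_i(p_i)=1$, and $p_i$ is one of $\dim V_i\ge N$ orthogonal equivalent projections.
\end{proof}

The second lemma puts a small projection under a given one, while making it fix given vectors.

\begin{lemma}\label{l:push}
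Let $q,r\le e$ be nonzero projections in $B\in\cS$ with $[r]\le[q]$. Let $(\sigma,K)$ be an irreducible representation of $B$ and $E\subseteq\sigma(q)K$ a finite-dimensional subspace. There is a unitary $v$ of $eBe$ such that $vrv^*\le q$ and $E\subseteq\sigma(vrv^*)K$.
\end{lemma}

\begin{proof}
By (A3), $r$ is equivalent to some $r'\le q$, and $e-r$ is equivalent to $e-r'$. So $v_1rv_1^*=r'$ for a unitary $v_1$ of $eBe$. The range of $\sigma(r')$ is infinite-dimensional, and $qBq$ acts irreducibly on $\sigma(q)K$. By (C1), some unitary $v_2$ of $qBq$ carries a subspace of $\sigma(r')K$ onto $E$. Take $v=(v_2+e-q)v_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:move}]
We use Baire category in $P(A)$. For a nonzero projection $p$ let $P_p=\{\psi\in P(A):\psi(p)=1\}$. These states compute the norm of each self-adjoint element of $pAp$. Since $p$ dominates two orthogonal nonzero projections, $P_p$ has norm diameter $2$. By Lemma \ref{l:adapt} for one state and \eqref{e:min}, every nonempty open subset of $P(A)$ contains some $P_p$.

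Fix a countable dense set $U$ of unitaries of $A$. The class of a pure state $\phi$ is covered by the closed sets $\{\psi:\norm{\psi-\phi\circ\Ad u}\le1/2\}$, for $u\in U$. They have diameter at most $1$, hence empty interior. So every class is meagre, which proves (1).

As $\psi\mapsto\psi\circ\alpha$ is a homeomorphism, (2) follows once we show that $\{\psi:\psi\circ\alpha\sim\psi\}$ is meagre. Put $\varepsilon=10^{-4}$. This set is covered by the closed sets $\{\psi:\norm{\psi\circ\alpha\circ\Ad u-\psi}\le\varepsilon\}$, for $u\in U$. Suppose that one of them has interior. Then, with $\gamma=\alpha\circ\Ad u$, there is a projection $p\ne0$ such that
\[
\norm{\psi-\psi\circ\gamma^{-1}}=\norm{\psi\circ\gamma-\psi}\le\varepsilon\qquad\text{for all }\psi\in P_p.
\]
Evaluating at $p$ gives $\norm{p(1-\gamma^{\pm1}(p))p}\le\varepsilon$. Applying $\gamma$ to the inequality for $\gamma^{-1}$ gives $\norm{\gamma(p)(1-p)\gamma(p)}\le\varepsilon$. Hence
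\[
\norm{p-\gamma(p)}\le\norm{(1-\gamma(p))p}+\norm{\gamma(p)(1-p)}\le2\sqrt\varepsilon .
\]
So there is a unitary $w$ with $w\gamma(p)w^*=p$ and $\norm{w-1}\le4\sqrt\varepsilon$. The map $\theta=\Ad w\circ\gamma$ preserves $pAp$, and $\norm{\psi\circ\theta-\psi}\le9\sqrt\varepsilon$ for $\psi\in P_p$. Splitting elements into real and imaginary parts, we get
\[
\norm{(\theta-\id)\rs pAp}\le18\sqrt\varepsilon<1/3 .
\]

Suppose that $\alpha$ is an antiautomorphism. Let $x=e_{12}$ and $y=e_{21}$ be matrix units of a copy of $M_2(\C)$ in $pAp$. The element $\theta(xy)=\theta(y)\theta(x)$ is at distance less than $1/3$ from $xy$ and less than $2/3$ from $yx$. This contradicts $\norm{xy-yx}=1$.

Suppose that $\alpha$ is an automorphism. By (C3), $\theta=\Ad v$ on $pAp$ for a unitary $v$ of $pAp$. By simplicity there are $x_1,\dots,x_k\in Ap$ with $\sum_ix_ix_i^*=1$. Put $z=\sum_i\theta(x_i)vx_i^*$. For $a\in A$ we have $\theta(x_i^*ax_j)=v(x_i^*ax_j)v^*$. With $a=1$ this gives $z^*z=zz^*=1$, and in general it gives
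\[
\theta(a)z=\sum_{i,j}\theta(x_i)\theta(x_i^*ax_j)vx_j^*=\sum_{i,j}\theta(x_i)vx_i^*ax_jx_j^*=za .
\]
Thus $\theta$ is inner, and so is $\alpha$, a contradiction.
\end{proof}

\section{A variant of Elliott's existence theorem}\label{s:embed}

By Lemma \ref{l:adapt}, a pure state of $A$ is determined by a decreasing sequence of projections which can be taken as small as we like in $K_0$. We embed $A$ so that these projections fall under those which determine a pure state of $B$.

\begin{proof}[Proof of Theorem \ref{t:A}]
Put $\phi_0=\chi$ and list $\cY$ without repetitions as $\phi_1,\phi_2,\dots$. If the list is finite, indices beyond its end are ignored. For $i>0$ let $(\sigma_i,K_i)$ be the representation assigned to $\phi_i$, and let $(\sigma_0,K_0)$ be any irreducible representation of $B$. Fix dense sequences $(a_l)$ in $A$ and $(b_l)$ in $B$. Let $F_0=\C1$, and let $\iota_0\colon A\to B$ be a unital $*$-homomorphism inducing $\kappa$, as in (A4). It is injective because $A$ is simple.

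We construct finite-dimensional subalgebras $F_k\subseteq A$, unitary conjugates $\iota_k$ of $\iota_0$, projections $p_{k,i}$ for $i<k$, and subspaces $E_i\subseteq K_i$. The space $E_0$ has dimension two. For $i>0$ the space $E_i$ is a line, and $\omega_i$ denotes the corresponding vector state of $B$. We require for all $k$:
\begin{enumerate}[(a)]
\item the $p_{k,i}$, $i<k$, are minimal projections in distinct summands of $F_k$, and $\phi_i(p_{k,i})=1$;
\item $E_i\subseteq\sigma_i(\iota_k(p_{k,i}))K_i$ for $i<k$;
\item $F_k\subseteq F_{k+1}$, the maps $\iota_k$ and $\iota_{k+1}$ agree on $F_k$, and $\dist(a_l,F_{k+1})<2^{-k}$ for $l<k$;
\item if $0<i<k$ and $\omega$ is a state of $B$ with $\omega(\iota_{k+1}(p_{k+1,i}))=1$, then $|\omega(b_l)-\omega_i(b_l)|\le2^{1-k}$ for $l<k$.
\end{enumerate}
Suppose that stage $k$ is complete, and write $e_i=\iota_k(p_{k,i})$ for $i<k$.

\emph{Step 1: targets in $B$.} Let $q_0=e_0$ if $k>0$. For $0<i<k$ apply Lemma \ref{l:adapt} in $B$ to the single state $\omega_i$. We get a finite-dimensional $D_i\supseteq\iota_k(F_k)$ with $\dist(b_l,D_i)<2^{-k}$ for $l<k$, and a minimal projection $q_i$ of $D_i$ with $\omega_i(q_i)=1$. By (b) and \eqref{e:min}, we have $q_i\le e_i$ and $E_i\subseteq\sigma_i(q_i)K_i$ for all $i<k$. As $B$ is simple, there is $N\ge1$ with $[1]\le N[q_i]$ for all $i<k$.

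\emph{Step 2: small projections in $A$.} Apply Lemma \ref{l:adapt} in $A$ to $\phi_0,\dots,\phi_k$. We get $F_{k+1}\supseteq F_k$ with $\dist(a_l,F_{k+1})<2^{-k}$ for $l<k$, and projections $p_{k+1,i}$ which satisfy (a) and $N[p_{k+1,i}]\le[1]$. For $i<k$ put $r_i=\iota_k(p_{k+1,i})$. Then $r_i\le e_i$ by \eqref{e:min}. Also $N[r_i]\le[1]\le N[q_i]$, so $[r_i]\le[q_i]$ because $K_0(B)$ is unperforated.

\emph{Step 3: conjugation.} For $i<k$, Lemma \ref{l:push} gives a unitary $v_i$ of $e_iBe_i$ with
\[
v_ir_iv_i^*\le q_i\qquad\text{and}\qquad E_i\subseteq\sigma_i(v_ir_iv_i^*)K_i .
\]
Let $(f^i_{st})$ be matrix units, with $f^i_{11}=e_i$, for the summand of $\iota_k(F_k)$ containing $e_i$. These summands are distinct, so
\[
u=\sum_{i<k}\sum_sf^i_{s1}v_if^i_{1s}+\Bigl(1-\sum_{i<k}\sum_sf^i_{ss}\Bigr)
\]
is a unitary which commutes with $\iota_k(F_k)$ and satisfies $ue_i=v_i$. Put $\iota_{k+1}=\Ad u\circ\iota_k$. Then (c) holds. For $i<k$ we have $\iota_{k+1}(p_{k+1,i})=v_ir_iv_i^*$, which gives (b) at stage $k+1$ for these $i$. A state $\omega$ as in (d) satisfies $\omega(q_i)=1$, so it agrees with $\omega_i$ on $D_i$, and (d) follows. Finally, choose $E_k$ of the required dimension in the infinite-dimensional range of $\sigma_k(\iota_{k+1}(p_{k+1,k}))$. This completes stage $k+1$.

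By (c), the union of the $F_k$ is dense in $A$, and there is a unital embedding $\iota\colon A\to B$ which agrees with $\iota_k$ on $F_k$ for every $k$. Each element of $K_0(A)$ comes from some $F_k$, so $K_0(\iota)=\kappa$.

Let $\omega$ be the vector state of a unit vector in $E_i$. By (b), $\omega(\iota(p_{k,i}))=1$ for all $k>i$. By \eqref{e:min}, $\omega\circ\iota$ agrees with $\phi_i$ on every $F_k$, so $\omega\circ\iota=\phi_i$. Two orthogonal unit vectors in $E_0$ define different states, since $\sigma_0$ is irreducible. This proves (2). For $i>0$ we have just seen that $\omega_i$ extends $\phi_i$. Any extension $\omega$ of $\phi_i$ satisfies the hypothesis of (d) for all $k>i$, so $\omega(b_l)=\omega_i(b_l)$ for every $l$. Hence $\omega=\omega_i$, which proves (1).
\end{proof}

\section{Concluding remarks}\label{s:final}

The trace space of a unital \cstar-algebra of density character $\aleph_1$ is a Choquet simplex of weight at most $\aleph_1$. So, under $\diamondsuit$, Theorem \ref{t:2} identifies all nonempty trace spaces of unital counterexamples of this density. To that extent it answers the question on nonseparable simplexes raised at the end of \cite{Vac}.

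We obtained a nonseparable trace space by prescribing it. In \cite[Section 3]{Vac} nonseparability is derived instead from the fact that the restriction maps $T(A_{\beta+1})\to T(A_\beta)$ are not injective. That condition does not suffice for arbitrary chains of crossed products. The algebras $C(\{0,1\}^\beta)$, with trivial actions of $\mathbb{Z}/2\mathbb{Z}$, satisfy it, yet the trace space of their limit is separable, because $\{0,1\}^{\aleph_1}$ is.

The axiom $\diamondsuit$ was used only for cardinal arithmetic and for the predictions in Section \ref{s:chain}. In view of \cite{Tan,OAI}, it is natural to ask how much survives without it.

\begin{question}
Does \textsf{ZFC} prove that every metrizable Choquet simplex is the trace space of a nuclear counterexample to Naimark's problem?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J. Anderson and G.~K. Pedersen, \emph{Excising states of \cstar-algebras}, Canad. J. Math. 38 (1986), 1239--1260.

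\bibitem{AW} C. Akemann and N. Weaver, \emph{Consistency of a counterexample to Naimark's problem}, Proc. Natl. Acad. Sci. USA 101 (2004), 7522--7525.

\bibitem{Bla} B. Blackadar, \emph{Traces on simple AF \cstar-algebras}, J. Funct. Anal. 38 (1980), 156--168.

\bibitem{BlaK} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{Bra} O. Bratteli, \emph{Inductive limits of finite dimensional \cstar-algebras}, Trans. Amer. Math. Soc. 171 (1972), 195--234.

\bibitem{Bro} L.~G. Brown, \emph{Extensions of AF algebras: the projection lifting problem}, Proc. Sympos. Pure Math. 38, Part 1, Amer. Math. Soc., 1982, 175--176.

\bibitem{CF} D. Calder\'on and I. Farah, \emph{Can you take Akemann--Weaver's $\diamondsuit_{\aleph_1}$ away?}, arXiv:2006.06886.

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \emph{Nuclear dimension of simple \cstar-algebras}, Invent. Math. 224 (2021), 245--290.

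\bibitem{Dav} K.~R. Davidson, \emph{\cstar-algebras by example}, Amer. Math. Soc., 1996.

\bibitem{Dix} J. Dixmier, \emph{\cstar-algebras}, North-Holland, 1977.

\bibitem{EHS} E.~G. Effros, D.~E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem{Ell} G.~A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra 38 (1976), 29--44.

\bibitem{Ell2} G.~A. Elliott, \emph{Automorphisms determined by multipliers on ideals of a \cstar-algebra}, J. Funct. Anal. 23 (1976), 1--10.

\bibitem{FH} I. Farah and I. Hirshberg, \emph{Simple nuclear \cstar-algebras not isomorphic to their opposites}, Proc. Natl. Acad. Sci. USA 114 (2017), 6244--6249; arXiv:1612.01170.

\bibitem{FKK} H. Futamura, N. Kataoka and A. Kishimoto, \emph{Homogeneity of the pure state space for separable \cstar-algebras}, Internat. J. Math. 12 (2001), 813--845.

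\bibitem{GK} J. Glimm and R.~V. Kadison, \emph{Unitary operators in \cstar-algebras}, Pacific J. Math. 10 (1960), 547--556.

\bibitem{Goo} K.~R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Amer. Math. Soc., 1986.

\bibitem{Hay} T. Hayashi, \emph{A Kishimoto type theorem for antiautomorphisms with some applications}, Internat. J. Math. 15 (2004), 487--499.

\bibitem{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Derivations and automorphisms of operator algebras}, Comm. Math. Phys. 4 (1967), 32--63.

\bibitem{Kis} A. Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple \cstar-algebras}, Comm. Math. Phys. 81 (1981), 429--435.

\bibitem{KOS} A. Kishimoto, N. Ozawa and S. Sakai, \emph{Homogeneity of the pure state space of a separable \cstar-algebra}, Canad. Math. Bull. 46 (2003), 365--372.

\bibitem{Kun} K. Kunen, \emph{Set theory}, College Publications, 2011.

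\bibitem{Nai} M.~A. Naimark, \emph{On a problem of the theory of rings with involution}, Uspekhi Mat. Nauk 6 (1951), 160--164.

\bibitem{OAI} OpenAI, \emph{A counterexample to Naimark's problem in ZFC}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Ped} G.~K. Pedersen, \emph{\cstar-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Pow} R.~T. Powers, \emph{Representations of uniformly hyperfinite algebras and their associated von Neumann rings}, Ann. of Math. 86 (1967), 138--171.

\bibitem{Ros} A. Rosenberg, \emph{The number of irreducible representations of simple rings with no minimal ideals}, Amer. J. Math. 75 (1953), 523--530.

\bibitem{Sak} S. Sakai, \emph{Derivations of simple \cstar-algebras}, J. Funct. Anal. 2 (1968), 202--206.

\bibitem{Tan} R. Tanaka, \emph{A separably representable counterexample to Naimark's problem in ZFC}, arXiv:2609.26930.

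\bibitem{Vac} A. Vaccaro, \emph{Trace spaces of counterexamples to Naimark's problem}, J. Funct. Anal. 275 (2018), 2794--2816; we follow the corrected version, arXiv:1711.05845.

\bibitem{Vac2} A. Vaccaro, \emph{Corrigendum to ``Trace spaces of counterexamples to Naimark's problem''}, J. Funct. Anal. 278 (2020), 108458.

\end{thebibliography}

\end{document}
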